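\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kbar}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\mumin}{\mu_{\min}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\np}{\medskip\noindent}
\newcommand{\bpf}{\noindent{\em Proof:} }
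\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[A short proof of Roth's theorem for arbitrary varieties]{Seshadri constants, resultants, and a short proof of Roth's theorem for arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a direct proof of the theorems of McKinnon and Roth which bound the approximation constant
$\alpha_x(L)$ from below by the volume invariant $\beta_x(L)$ and by the Seshadri constant $\ep_x(L)$.
Earlier proofs quote the Faltings--W\"ustholz theorem, the subspace theorem, or a generalization of the latter.
We prove the bounds from Siegel's lemma and elementary properties of heights.
The key step is a lemma on resultants, which takes the place of both Roth's lemma and Faltings' product theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over a number field $k$, $L$ an ample $\QQ$-bundle on $X$, and $x$ a point of
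$X(\kbar)$. McKinnon and Roth \cite{MR} showed that the local positivity of $L$ at $x$ limits the speed at which
rational points can approach $x$. When $X=\PP^1$ their result is the theorem of K.~F.~Roth \cite{Ro}.
Our aim is to prove their result from first principles. We begin by recalling the statements.

\np
{\bf The three invariants.}
Fix a place $v$ of $k$, extended to $\kbar$, a $v$-adic distance $d_v$, and a multiplicative height $H_L$.
If $\{y_i\}$ is a sequence of distinct points of $X(k)$ converging to $x$, then $\alpha_x(\{y_i\},L)$ is the infimum
of those $\gamma$ for which $d_v(x,y_i)^{\gamma}H_L(y_i)$ is bounded. For other sequences it is $\infty$.
The {\em approximation constant} $\alpha_x(L)$ is the infimum over all sequences.

Let $\pi$ be the blowup of $X_{\kbar}$ at $x$, and $E$ its exceptional divisor. Then
$$\ep_x(L)=\sup\{\gamma\geq 0 : \pi^*L-\gamma E \text{ is nef}\}
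\quad\text{and}\quad
\beta_x(L)=\int_0^\infty \frac{\Vol(\pi^*L-\gamma E)}{\Vol(L)}\,d\gamma .$$
If $X_{\kbar}$ is reducible, $\beta_x(L)$ means the least value on a component through $x$.

\np
{\bf Roth theorems.}
The approximation results of \cite{MR} all come from its Theorem 5.1, which we prove in the following form.
Here $S$ is a finite set of places, each extended to $\kbar$, and a point $x_v\in X(\kbar)$ and a number $R_v>0$
are given for each $v\in S$.

\np
{\bf Theorem (\ref{thm:main}):} {\em If $X$ is irreducible and $\sum_{v\in S}\beta_{x_v}(L)R_v>1$, then the points
$y\in X(k)$ satisfying $d_v(x_v,y)\leq H_L(y)^{-R_v}$ for all $v\in S$ are not Zariski dense.}

\np
For a single place it leads to the two headline results, \cite[Theorems 6.2 and 6.3]{MR}.

\np
{\bf Theorem (\ref{thm:schmidt}, ``Schmidt type''):} {\em If $X$ is irreducible of dimension $n$, then
$\alpha_x(L)\geq\beta_x(L)\geq\frac{n}{n+1}\ep_x(L)$, unless $\alpha_x(L)$ is computed on a proper subvariety.}

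\np
{\bf Theorem (\ref{thm:roth}, ``Roth type''):} {\em On every variety, $\alpha_x(L)\geq\frac12\ep_x(L)$.}

\np
We also recover the description of equality in the last theorem, its version for several places, and the
alternate statement of the Schmidt type theorem given in the introduction of \cite{MR}.

\np
{\bf Earlier proofs.}
McKinnon and Roth filter the sections of a multiple of $L$ by order of vanishing, and then quote the theorem of
Faltings and W\"ustholz \cite{FW}. That theorem depends on Faltings' product theorem \cite{F1}, and so on
intersection theory and heights of subvarieties.
Ru and Wang \cite{RW} simplified the argument by quoting the subspace theorem instead.
Heier and Levin \cite{HL} obtained the bounds involving $\ep_x(L)$ from the extension of the subspace theorem due to
Evertse and Ferretti \cite{EF}.

In each case nearly all of the difficulty lies in the quoted theorem. The usual proof of the subspace theorem
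(see \cite[Chapters 6 and 7]{BG}, or the recent account \cite{GLR}) needs generalized Wronskians, Roth's lemma and
its extension to hyperplanes, Minkowski's second theorem over the adeles, exterior powers, and estimates for
heights of subspaces. The proof below uses none of these tools, nor the product theorem.
Its whole diophantine part is contained in \S\ref{sec:zero}--\S\ref{sec:linear}, and this is where the
simplification lies. The passage to varieties in \S\ref{sec:beta} and \S\ref{sec:roth} follows \cite{MR} and
\cite{RW}, and is written out so that no lemma of those papers is needed.

\np
{\bf Remarks on the proof.}
As in \cite{Ro} and \cite{FW}, we pick $m$ solutions of rapidly increasing height, construct an auxiliary function,
and apply the product formula to one of its Taylor coefficients. The difficulty is always to find a nonzero
coefficient of low order. Two observations deal with it.

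First, if a polynomial vanishes to an order comparable to its size, then so does one of its irreducible factors.
Unless that factor is very small, so does its discriminant, which has one variable fewer. Repeating this, we find
that one of the $m$ solutions satisfies an equation of bounded degree and small height (Lemma \ref{lem:zero}).
Second, all such equations can be imposed at the outset, by choosing a transcendence basis over the field of
sequences of small height (Lemma \ref{lem:model}). One auxiliary function is then enough, and there is no descent
through products of subvarieties.

The statement of Lemma \ref{lem:zero} is a weak form of the product theorem. We have not found its proof in the
literature, but passing to an irreducible factor and then to a resultant is a device of Gelfond \cite{Ge}, and
Viola's proof of Dyson's lemma in two variables \cite{Vi} also works with irreducible factors.
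Sequences of small height come from the theory of moving targets \cite{RV}, and nonstandard fields were used in
this subject by Robinson and Roquette \cite{RoR}. The use of slopes and of the law of large numbers is taken from
\cite{FW}. Norms and Eisenstein's estimate are used as in \cite{F1} and \cite{Bo}.

\np
{\bf Organization of the paper.}
Sections \ref{sec:zero} and \ref{sec:slopes} contain the lemma on resultants and some linear algebra.
In \S\ref{sec:linear} we prove an approximation theorem for linear forms, and in \S\ref{sec:beta} we apply it to
obtain Theorem \ref{thm:main}. The bounds by Seshadri constants are in \S\ref{sec:roth}.
Section \ref{sec:more} is a complement, needed only for the alternate statement mentioned above.

\np
{\bf Notation and Conventions.}
Varieties are reduced and projective over $k$. We assume that they have no isolated points, since such points cannot
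be approximated. An irreducible variety with dense $k$-points has a smooth $k$-point, and is therefore
geometrically irreducible.

For a place $w$ of $k$, let $|\cdot|_w$ extend one of the usual absolute values of $\QQ$, and put
$\nu_w=[k_w:\QQ_w]/[k:\QQ]$. The product formula reads $\sum_w\nu_w\log|a|_w=0$.
If $a$ is a vector, a polynomial, or a matrix of polynomials, $|a|_w$ is the largest absolute value of a coefficient.
We let $\|a\|_w$ be the sum of these absolute values if $w$ is archimedean, and $\|a\|_w=|a|_w$ otherwise.
Thus $\|\cdot\|_w$ is submultiplicative. We put
$$h(a)=\sum_w\nu_w\log|a|_w\quad(a\neq0),\qquad h^+(a)=\sum_w\nu_w\log\max(1,|a|_w).$$
Apart from Northcott's theorem we use two standard facts about heights.

\smallskip\noindent
{\em Gelfond's inequality} \cite[Theorem 1.6.13]{BG}. If $P=\prod_j P_j\neq0$ in $k[X_1,\ldots,X_N]$, then
$\sum_j h(P_j)\leq h(P)+\sum_i\deg_{X_i}P$.

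\smallskip\noindent
{\em Siegel's lemma} \cite[\S2.9]{BG}. There is a constant $c_k$ such that if a matrix $A$ over $k$ has $N$ columns and
a kernel of dimension $N'>0$, then the kernel contains a vector $p\neq0$ with
$h(p)\leq c_k\frac{N}{N'}(h^+(A)+\log 2N)$. (The pigeonhole version gives this, once we discard dependent rows and
clear denominators.)

\smallskip
We write $H_L=\exp h_L$ for the absolute height attached to $L$. In a projective embedding of $X$ we put
$\delta_v(x,y)=|x\wedge y|_v/(|x|_v|y|_v)$ and $d_v=\delta_v^{\nu_v}$. Up to bounded factors, the height and the
distance of \cite{MR} are the $[k:\QQ]$-th powers of these, so the exponents in all statements agree.
Near $x$ the function $\delta_v(x,\cdot)$ is comparable to $\max_i|u_i(\cdot)|_v$, for any generators $u_i$ of the
maximal ideal $\mm_x$. Indeed, this is clear for affine coordinates centred at $x$, and any two sets of generators
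are combinations of each other with coefficients regular at $x$.

\section{Vanishing at a rational point}\label{sec:zero}

Fix a point $a\in k^N$ and real weights $\lambda_1,\ldots,\lambda_N\geq1$. For a nonzero $P\in k[X_1,\ldots,X_N]$,
the {\em index} $\ind(P)$ is the least value of $\sum_i\lambda_i\alpha_i$ over the monomials $(X-a)^\alpha$ which
occur in the expansion of $P$ at $a$. It is a valuation, and it is positive exactly when $P(a)=0$. We compare it with
$$\size(P)=h(P)+\sum_i\lambda_i\deg_{X_i}P.$$

\begin{lemma}\label{lem:zero}
For $N\geq 0$ and $0<\theta\leq1$ there is a constant $C=C(N,\theta)\geq 1$, independent of the point and the weights,
with the following property. Suppose that $P\neq0$, $P(a)=0$, and $\ind(P)\geq\theta\size(P)$.
Then there is a polynomial $Q\neq0$ with $Q(a)=0$ such that $\size(Q)\leq C\lambda_i$ for every variable $X_i$
which occurs in $Q$.
\end{lemma}

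\bpf
We use induction on $N$, the case $N=0$ being vacuous. The indices of the irreducible factors of $P$, counted with
multiplicity, add up to $\ind(P)$. By Gelfond's inequality their sizes add up to at most $2\size(P)$.
Hence some irreducible factor $Q$ satisfies
$$\omega:=\ind(Q)\geq\tfrac{\theta}{2}\size(Q)>0.$$
If $\omega\leq2\lambda_i$ for every $X_i$ occurring in $Q$, then $Q$ is as required, provided $C\geq4/\theta$.

Suppose instead that $X_1$, say, occurs in $Q$ with degree $e\geq1$, and that $\omega>2\lambda_1$.
Let $R\in k[X_2,\ldots,X_N]$ be the resultant of $Q$ and $Q'=\partial Q/\partial X_1$ with respect to $X_1$.
It is a Sylvester determinant of order $2e-1$, and it is nonzero because $Q$ is irreducible and $k$ has
characteristic zero. We have $\deg_{X_i}R\leq2e\deg_{X_i}Q$ and $\|R\|_w\leq\|Q\|_w^{e-1}\|Q'\|_w^{e}$.
Put $d=\sum_i\deg_{X_i}Q\leq\size(Q)$. Both $\|Q\|_w$ and $\|Q'\|_w$ are at most $4^d|Q|_w$ at the archimedean places,
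and at most $|Q|_w$ at the others. Thus $h(R)\leq 2e\,h(Q)+3ed$, and
$$\size(R)\leq5e\size(Q).$$

The resultant is unchanged by translating $X_1$, so we may compute it from the expansion
$Q=\sum_j Q_j(X_1-a_1)^j$, in which $\ind(Q_j)\geq\omega-j\lambda_1$. The column of the Sylvester matrix which
belongs to $(X_1-a_1)^{j-1}$ consists of integer multiples of $Q_0,\ldots,Q_j$. So its entries have index at least
$\omega/2$ whenever $1\leq j\leq\min(e,\omega/2\lambda_1)$. This minimum is at least $1$, and it is at least
$\theta e/4$ since $\omega\geq\theta e\lambda_1/2$. There are therefore at least $\theta e/8$ such columns, and
$$\ind(R)\geq\frac{\theta e\omega}{16}\geq\frac{\theta^2e}{32}\size(Q)\geq\frac{\theta^2}{160}\size(R).$$
The first inequality also shows that $R(a)=0$. The inductive hypothesis applied to $R$ finishes the proof, with
$C(N,\theta)=\max(4/\theta,\,C(N-1,\theta^2/160))$.
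\epf

\section{Slopes}\label{sec:slopes}

Let $W$ be a finite dimensional $k$-vector space. A basis $e_1,\ldots,e_r$ and real {\em weights} $c_1,\ldots,c_r$
define a {\em filtration} $W^c=\langle e_i: c_i\geq c\rangle$, $c\in\RR$. We call the basis {\em adapted} to the
filtration, and we call $\sum_i c_i$ the {\em degree} of the filtration. Any two filtrations have a common adapted
basis, by the Bruhat decomposition.

Subspaces and quotients inherit filtrations, and the degree is additive in exact sequences.
The degree of a quotient is the largest total weight of a subset of $\{e_i\}$ which maps to a basis of it, as one
sees by choosing the subset greedily. The monomials in the $e_i$, with weights added, define a filtration of
$\Sym^dW$ which does not depend on the adapted basis.

Now suppose that $W\neq0$ has a filtration for each $v\in S$, of degree $\deg_vW$. Put
$$\deg W=\sum_{v\in S}\nu_v\deg_vW,\qquad \mu(W)=\frac{\deg W}{\dim W},$$
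and let $\mumin(W)$ be the least {\em slope} $\mu(Q)$ of a nonzero quotient $Q$ of $W$.

\begin{lemma}\label{lem:sub}
Every such space $V$ has a subspace $W\neq0$ with $\mumin(W)\geq\mu(V)$.
\end{lemma}

\bpf
Take a nonzero $W$ of least dimension with $\mu(W)\geq\mu(V)$. Each proper subspace $U$ of $W$ has
$\deg U\leq\mu(V)\dim U$, so $\mu(W/U)\geq\mu(V)$ by additivity.
\epf

The next lemma is a form of the tensor product theorem of \cite[\S4]{FW}. The proof is the argument of Kempf
\cite{Ke} and Ramanan--Ramanathan \cite{RaR}, which Faltings \cite{F2} and Totaro \cite{To} applied to filtrations.

\begin{lemma}\label{lem:sym}
For all $d\geq1$ we have $\mumin(\Sym^dW)\geq d\,\mumin(W)$.
\end{lemma}

\bpf
Let $Q\neq0$ be a quotient of $\Sym^dW$, and let $e=(e_1,\ldots,e_r)$ be a basis of $W$. To each set of monomials
$e^\alpha$ which maps to a basis of $Q$, attach the average of its vectors $\alpha/d$. Let $\Pi(e)$ be the convex hull
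of these averages, a polytope in the standard simplex of $\RR^r$. For the filtration of $W$ given by $e$ and weights
$c\in\RR^r$, the degree of $Q$ is
\begin{equation}\label{eqn:support}
d\,\dim Q\cdot\max_{z\in\Pi(e)}\langle c,z\rangle.
\end{equation}
Only finitely many polytopes arise. Choose $e$ so that $\Pi(e)$ is as far as possible from the origin, and let $p$ be
its point of least Euclidean norm. By convexity $\langle p,z\rangle\geq\langle p,p\rangle$ on $\Pi(e)$.
The weights $-p_i$ define a filtration whose steps are $W_t=\langle e_i:p_i\leq t\rangle$.

Fix $v\in S$. Choose a basis $e'$ adapted both to this filtration, with weights $-p_i$, and to the filtration at $v$,
with weights $c_i$ say. Formula \eqref{eqn:support} for the weights $-p$ gives the same answer in the bases $e$
and $e'$, so $\langle p,z\rangle\geq\langle p,p\rangle$ on $\Pi(e')$ as well. By the choice of $e$, some point of
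$\Pi(e')$ has norm at most that of $p$, and such a point can only be $p$. Hence $p\in\Pi(e')$, and by
\eqref{eqn:support}
$$\frac{\deg_vQ}{d\,\dim Q}\geq\sum_ip_ic_i=\int_0^1\deg_v(W/W_t)\,dt.$$
Multiplying by $\nu_v$ and summing over $v$ gives
$\mu(Q)/d\geq\mumin(W)\int_0^1\dim(W/W_t)\,dt$. The last integral is $\sum_ip_i=1$.
\epf

\section{An approximation theorem for linear forms}\label{sec:linear}

In this section we prove the following form of the theorem of Faltings and W\"ustholz.

\begin{theorem}\label{thm:linear}
Let $W\neq0$ be a space of linear forms on $\PP^r_k$. For each $v\in S$ filter $W$ by means of a basis $\Bas_v$ and
weights $c_v(\ell)\geq0$, $\ell\in\Bas_v$. Suppose that $\mumin(W)>1$, and let $C_0>0$. Then outside the common zeros of
$W$ there are only finitely many $y\in\PP^r(k)$ such that
\begin{equation}\label{eqn:system}
|\ell(y)|_v\leq C_0\,|y|_v\exp(-c_v(\ell)h(y))\quad\text{for all $v\in S$ and $\ell\in\Bas_v$.}
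\end{equation}
\end{theorem}

Suppose to the contrary that there is an infinite sequence of such points $y_j$. By Northcott's theorem
$h_j:=h(y_j)\to\infty$. After passing to a subsequence and permuting the coordinates, we may take $y_j$ to be a vector
with first coordinate $1$, so that $|y_j|_w\geq1$ for all $w$. We prove two lemmas about this sequence, and reach
a contradiction at the end of the section.

The first lemma puts $y_j$ on a variety of small height on which it behaves like a generic point.
We write $T=(T_1,\ldots,T_n)$.

\begin{lemma}\label{lem:model}
After passing to a subsequence, there are integers $n\geq0$ and $q\geq1$, points $(t_j,z_j)\in k^n\times k$, and
$G_j\in k[T,Z]$ and $f_j\in k[T,Z]^{r+1}$ of bounded degree, such that:
\begin{enumerate}
\item $G_j$ is irreducible and monic of degree $q$ in $Z$, and $z_j$ is a simple root of $G_j(t_j,Z)$;
\item $f_j(t_j,z_j)=\Delta_jy_j$ for some $\Delta_j\in k^\times$;
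\item $h^+(G_j)$ and $h^+(f_j)$ are $o(h_j)$, and $h^+(t_j,z_j)=O(h_j)$;
\item for each $C$ there is an $\eta>0$ such that, for all large $j$, no nonzero $Q\in k[T]$ with $\deg Q\leq C$ and
$h(Q)\leq C\eta h_j$ vanishes at $t_j$.
\end{enumerate}
\end{lemma}

\bpf
Fix a nonprincipal ultrafilter on the indices. In this proof ``almost all'' and ``$\lim$'' refer to it.
Sequences $(a_j)$ in $k$, up to equality for almost all $j$, form a field. Those with $\lim h^+(a_j)/h_j=0$ form a
subfield $F\supseteq k$, and those for which this limit is finite form a subfield $F'\supseteq F$. This follows from
$h^+(1/a)=h^+(a)$ and the bound $h^+(a)+h^+(b)+\log2$ for $h^+(a\pm b)$ and $h^+(ab)$.

The coordinates of $y=(y_j)$ lie in $F'$, so $F(y)\subseteq F'$. Choose a transcendence basis $t$ of $F(y)$ over $F$,
with $n$ elements, and a primitive element $z$ of $F(y)$ over $F(t)$, of degree $q$. After rescaling $z$, its minimal
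polynomial is $G(t,Z)$ with $G\in F[T,Z]$ monic in $Z$. Clearing denominators, we have $f(t,z)=\Delta y$ with
$f\in F[T,Z]^{r+1}$ and $\Delta\neq0$. Choosing representing sequences gives (a), (b) and (c) along the ultrafilter,
except for irreducibility.

Let $G'_j$ be an irreducible factor of $G_j$ which vanishes at $(t_j,z_j)$, scaled to be monic in $Z$. By Gelfond's
inequality $h^+(G'_j)\leq h^+(G_j)+O(1)$. So the $G'_j$ define a polynomial over $F$, monic in $Z$, which vanishes at
$(t,z)$. Its degree in $Z$ must be $q$, and thus $G'_j=G_j$ for almost all $j$.

For (d), let $b_j\in[0,\infty]$ be the least height of a nonzero polynomial of degree at most $C$ vanishing at $t_j$.
If $\lim b_j/h_j=0$, then these polynomials, scaled to have a coefficient $1$, give an algebraic relation for $t$ over
$F$. As there is none, $\lim b_j/h_j>0$.

Altogether (a)--(d) amount to countably many conditions, each valid for almost all $j$. Choose a subsequence whose
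$i$-th term satisfies the first $i$ of them.
\epf

Put $B_j=k[T,Z]/(G_j)$. This ring is a domain, and is free over $k[T]$ with basis $1,Z,\ldots,Z^{q-1}$.
For $\ell\in W$ let $\ell_j\in B_j$ be the class of $\ell(f_j)$. Let $\Bas=\bigcup_v\Bas_v$, and let $c$ be the
largest of the weights $c_v(\ell)$.

The second lemma is a version of Eisenstein's estimate for algebraic power series. It says that
\eqref{eqn:system} persists on a polydisc which is not too small. For a series $g=\sum a_\alpha u^\alpha$ in
$n$ variables, let $\|g\|_{w,\rho}$ be the sum of the numbers $|a_\alpha|_w\rho^{|\alpha|}$ if $w$ is archimedean, and
their supremum otherwise. This norm is submultiplicative.

\begin{lemma}\label{lem:taylor}
There are constants $C_1>0$ and $\kappa_w\geq1$, with $\kappa_w=1$ for all but finitely many $w$, such that the
following holds for large $j$. There are an injective $k$-algebra map $\tau_j\colon B_j\to k[[u]]$ with
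$\tau_j(T)=t_j+u$, and radii $\rho_{j,w}\in(0,1]$ with $\sum_w\nu_w\log\rho_{j,w}\geq-C_1h_j$, such that for
$v\in S$ and $\ell\in\Bas_v$,
$$\|\Delta_j^{-1}\tau_j(\ell_j)\|_{w,\rho_{j,w}}\leq
\begin{cases}
\kappa_v|y_j|_v\exp(-c_v(\ell)h_j)&\text{if $w=v$,}\\
\kappa_w|y_j|_w&\text{for every $w$.}
\end{cases}$$
\end{lemma}

\bpf
We omit the subscript $j$. Consider the polynomials
$$\Phi(u,\xi)=\xi-\frac{G(t+u,z+\xi)}{(\partial G/\partial Z)(t,z)},\qquad
g_\ell(u,\xi)=\Delta^{-1}\ell(f(t+u,z+\xi))\quad(\ell\in\Bas).$$
Let $A_w$ be the maximum of $1$, $\|\Phi\|_w$, and the $\|g_\ell\|_w$. The degrees are bounded and $\Delta$ is the first
coordinate of $f(t,z)$, so Lemma \ref{lem:model}(c) gives $\sum_w\nu_w\log A_w=O(h)$.
Put $\vartheta_w=A_w^{-1}\exp(-ch)$ for $w\in S$, and $\vartheta_w=A_w^{-1}$ for $w\notin S$.
The radii $\rho_w=\vartheta_w^2$ then satisfy the required bound.

The monomials $1$ and $\xi$ do not occur in $\Phi$. Hence the iteration $\xi_0=0$, $\xi_{i+1}=\Phi(u,\xi_i)$ converges
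$u$-adically to a series $\xi_\infty$ with $G(t+u,z+\xi_\infty)=0$. For the same reason
$\|\xi_i\|_{w,\rho_w}\leq\vartheta_w$ implies $\|\xi_{i+1}\|_{w,\rho_w}\leq A_w\vartheta_w^2\leq\vartheta_w$.
Thus $\|\xi_\infty\|_{w,\rho_w}\leq\vartheta_w$.

Define $\tau$ by $T\mapsto t+u$ and $Z\mapsto z+\xi_\infty$. It is injective, because every nonzero ideal of $B$ contains
a nonzero element of $k[T]$. The series $\Delta^{-1}\tau(\ell(f))=g_\ell(u,\xi_\infty)$ has constant term $\ell(y)$,
and the rest of it has norm at most $A_w\vartheta_w$. This last number is $\exp(-ch)$ for $w\in S$ and $1$ for
$w\notin S$. The estimates now follow from \eqref{eqn:system}, from $|\ell(y)|_w\leq\|\ell\|_w|y|_w$, and from
$|y|_w\geq1$.
\epf

\noindent
{\em Proof of Theorem \ref{thm:linear}:}
We will construct an element of $B_1\otimes\cdots\otimes B_m$ which is small near $(y_1,\ldots,y_m)$ at each place
of $S$. Lemma \ref{lem:zero}, applied to its norm, will give a nonzero Taylor coefficient of low order, and this
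coefficient will violate the product formula.

\np
{\bf Step 1: Parameters.}
For $g\in B_j$ let $[g]$ be the matrix over $k[T]$ of multiplication by $g$. By Lemma \ref{lem:model} the entries of
the matrices $[\ell_j]$, $\ell\in\Bas$, have degree at most some constant $b$, and
$$\sigma_j:=\sum_w\nu_w\log\max_{\ell\in\Bas}\max\big(1,\|[\ell_j]\|_w\big)=o(h_j).$$
Put $s=\#S$, $\mu=\mumin(W)$, $\kappa=\sum_w\nu_w\log\kappa_w$, and $C_2=2sc_k+1$. First choose $m$ so that
\begin{equation}\label{eqn:m}
m(\mu-1)>C_1+1+sc\sqrt{2sm}.
\end{equation}
Next put $\theta^{-1}=q^mm(nb+C_2+1)$, and let $C=C(mn,\theta)$ be as in Lemma \ref{lem:zero}.
Then choose $0<\eta\leq1/(mC_2)$ as in Lemma \ref{lem:model}(d). Finally choose $m$ terms of the sequence, which we
renumber $1,\ldots,m$, so far out that Lemmas \ref{lem:model}(d) and \ref{lem:taylor} apply to them and that
$$\max(1,\kappa,\sigma_i)\leq\eta h_i\quad(i\leq m),\qquad h_{i+1}>Ch_i\quad(i<m).$$
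All of these are now fixed. We let a real parameter $D$ tend to infinity and put $d_i=\lceil D/h_i\rceil$, so that
$D\leq d_ih_i\leq D+O(1)$.

\np
{\bf Step 2: The auxiliary function.}
The ring $B=B_1\otimes_k\cdots\otimes_kB_m$ is free of rank $q^m$ over the polynomial ring in $m$ blocks of $n$
variables $T^{(1)},\ldots,T^{(m)}$. We again write $[g]$ for the matrix of multiplication by $g$.
The maps $\tau_i$ combine to an injection $\tau\colon B\to k[[u^{(1)},\ldots,u^{(m)}]]$, so $B$ is a domain.

Let $U_i\subset B_i$ be the image of $\Sym^{d_i}W$ under $\ell\mapsto\ell_i$, with the quotient filtrations.
It is nonzero since $W$ does not vanish at $y_i$. Put $U=U_1\otimes\cdots\otimes U_m\subset B$ and $M=\dim U$, so that
$\log M=o(D)$. For $v\in S$ put
$$\Lambda_v=\sum_{i=1}^m\frac{\deg_vU_i}{d_i\dim U_i}-c\sqrt{2sm}.$$
By Lemma \ref{lem:sym},
\begin{equation}\label{eqn:Lambda}
\sum_{v\in S}\nu_v\Lambda_v\geq m\mu-sc\sqrt{2sm}.
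\end{equation}

For each $v$ and $i$ choose monomials of degree $d_i$ in $\Bas_v$, of total weight $\deg_vU_i$, which map to a basis of
$U_i$. Their tensor products give a basis of $U$. Call a member of this basis {\em $v$-good} if the weights
$c_1,\ldots,c_m$ of its factors satisfy $\sum_ic_i/d_i\geq\Lambda_v$. For a random member the numbers $c_i/d_i$ are
independent and lie in $[0,c]$. Their sum has mean $\Lambda_v+c\sqrt{2sm}$ and variance at most $mc^2$.
By Chebyshev's inequality at least $(1-\frac1{2s})M$ members are $v$-good.

For each $v$ let $P_v$ be a linear combination of the $v$-good members with unknown coefficients, and ask that all the
$P_v$ be equal. There are between $(s-\frac12)M$ and $sM$ unknowns, and the conditions have rank at most $(s-1)M$.
So the space of solutions has dimension at least $M/2$. We write out the conditions by equating the coefficients of
the matrices $[P_v]$. The matrix of a basis member is a Kronecker product whose $i$-th factor is a product of $d_i$
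matrices $[\ell_i]$. The resulting system $A$ therefore has $h^+(A)\leq\sum_id_i\sigma_i\leq m\eta D+O(1)$.
Siegel's lemma gives a solution $p\neq0$ with
\begin{equation}\label{eqn:p}
\sum_w\nu_w\log\|p\|_w\leq2sc_km\eta D+o(D).
\end{equation}
Let $P\in B$ be the common value of the $P_v$. It is nonzero, since for each $v$ the $v$-good members are linearly
independent.

\np
{\bf Step 3: Nonvanishing.}
We claim that for large $D$ some monomial $\prod_i(u^{(i)})^{\alpha_i}$ with
\begin{equation}\label{eqn:low}
\sum_i|\alpha_i|h_i<D
\end{equation}
occurs in $\tau(P)$. Let $R=\det[P]$. This is a polynomial in $T^{(1)},\ldots,T^{(m)}$, and it is nonzero since $B$ is a
domain. Give each variable of the $i$-th block the weight $\eta h_i\geq 1$, and take indices at the point
$(t_1,\ldots,t_m)$. The degree of $R$ in such a variable is at most $q^mbd_i$. From $\|R\|_w\leq\|[P]\|_w^{q^m}$ and
\eqref{eqn:p} we get $h(R)\leq q^mC_2m\eta D+o(D)$. Hence for large $D$
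$$\size(R)\leq q^mm(nb+C_2)\eta D+o(D)\leq\eta D/\theta.$$

By the Cayley--Hamilton theorem $P$ divides $R$ in $B$, so $\tau(P)$ divides the Taylor expansion $\tau(R)$ of $R$.
If the claim is false, then $\ind(R)\geq\eta D\geq\theta\size(R)$, and Lemma \ref{lem:zero} provides a nonconstant
polynomial $Q$ vanishing at $(t_1,\ldots,t_m)$. Let $i$ be the first block which occurs in $Q$, so that
$\size(Q)\leq C\eta h_i$. A variable of a later block has weight greater than $C\eta h_i$, and so cannot occur.
Thus $Q$ is a polynomial in $T^{(i)}$ alone, with $Q(t_i)=0$, $\deg Q\leq C$, and $h(Q)\leq C\eta h_i$.
This contradicts Lemma \ref{lem:model}(d), and proves the claim.

\np
{\bf Step 4: The product formula.}
Let $a\neq0$ be the coefficient in $\prod_i\Delta_i^{-d_i}\cdot\tau(P)$ of a monomial satisfying \eqref{eqn:low}.
At a place $v\in S$ we apply Lemma \ref{lem:taylor} to the expression $P=P_v$, noting that each $v$-good member has
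$\sum_ic_ih_i\geq D\sum_ic_i/d_i\geq D\Lambda_v$. At a place $w\notin S$ we use any one of the expressions, and put
$\Lambda_w=0$. For every $w$ this gives
$$|a|_w\prod_i\rho_{i,w}^{|\alpha_i|}\leq\|p\|_w\exp(-D\Lambda_w)\prod_i(\kappa_w|y_i|_w)^{d_i}.$$
Take logarithms and sum with the weights $\nu_w$. The product formula removes $a$, and by \eqref{eqn:Lambda},
\eqref{eqn:p} and \eqref{eqn:low} we obtain
$$-C_1D\leq2sc_km\eta D-\big(m\mu-sc\sqrt{2sm}\big)D+m(1+\eta)D+o(D).$$
Dividing by $D$ and letting $D\to\infty$ gives $m(\mu-1)\leq C_1+C_2m\eta+sc\sqrt{2sm}$.
Since $C_2m\eta\leq1$, this contradicts \eqref{eqn:m}.
\epf

\section{Approximation and the constant $\beta_x(L)$}\label{sec:beta}

Let $X$ be irreducible, and let $x_v\in X(\kbar)$ and $R_v>0$ be given for $v\in S$. For $\lambda\geq1$, by a
{\em $\lambda$-solution} we mean a point $y\in X(k)$ such that
$$d_v(x_v,y)\leq H_L(y)^{-\lambda R_v}\quad\text{for all $v\in S$.}$$

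\begin{theorem}\label{thm:main}
If $\sum_{v\in S}\beta_{x_v}(L)R_v>1$, then the $1$-solutions lie in a proper closed subset $Z$ of $X$. In particular:
\begin{enumerate}
\item every sequence $\{y_i\}$ of distinct points of $X(k)\setminus Z$ has $\alpha_{x_v}(\{y_i\},L)\geq1/R_v$ for some
$v\in S$;
\item for any numbers $R'_v>R_v$, only finitely many $y\in X(k)\setminus Z$ satisfy
$d_v(x_v,y)\leq H_L(y)^{-R'_v}$ for all $v\in S$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Reductions.}
We may assume that $X(k)$ is dense, so that $X$ is geometrically irreducible. Since $\beta$ and $h_L$ are homogeneous in
$L$, we may rescale $L$ and the $R_v$ to make $L$ very ample.

We may also assume that the $x_v$ are rational. To see this, let $K/k$ be a finite Galois extension over which they are
defined. For each place $w$ of $K$ above $v\in S$, choose $\sigma\in\operatorname{Gal}(K/k)$ with
$|\sigma(\cdot)|_w=|\cdot|_v$, and put $x_w=\sigma(x_v)$ and $R_w=R_v\nu_w/\nu_v$. For $y\in X(k)$ we have
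$\delta_w(x_w,y)=\delta_v(x_v,y)$, so a $\lambda$-solution over $k$ is a $\lambda$-solution over $K$.
The sum $\sum\beta_{x_v}(L)R_v$ is unchanged, because $\beta_{x_w}(L)=\beta_{x_v}(L)$ and $\sum_{w|v}\nu_w=\nu_v$.
Finally, a proper closed subset of $X_K$ has proper closed image in $X$.

\medskip
Put $V_N=H^0(X,NL)$. We filter it at $v$ by giving the weight $aR_v/\nu_v$ to a section which vanishes to order exactly
$a$ at $x_v$. From now on $N\to\infty$ means through the factorials.

\begin{lemma}\label{lem:sections}
With this notation:
\begin{enumerate}
\item $\liminf_{N\to\infty}\mu(V_N)/N\geq\sum_{v\in S}\beta_{x_v}(L)R_v$;
\item if $0\neq W\subseteq V_N$ and $\lambda\mumin(W)>N\geq 1$, then all but finitely many $\lambda$-solutions lie in
the base locus of $W$.
\end{enumerate}
\end{lemma}

\bpf
By the definition of the slope,
$$\frac{\mu(V_N)}{N}=\sum_{v\in S}R_v\int_0^\infty
\frac{h^0\big(NL\otimes\mm_{x_v}^{\lceil\gamma N\rceil}\big)}{h^0(NL)}\,d\gamma.$$
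For the blowup at $x_v$ we have $\pi_*\Osh(-aE)=\mm_{x_v}^a$ when $a$ is large \cite[Lemma 5.4.24]{PAG}.
So for rational $\gamma>0$ the integrand tends to $\Vol(\pi^*L-\gamma E)/\Vol(L)$. The same holds for all
$\gamma>0$, since the integrands are monotone and the volume is continuous. Fatou's lemma gives (a).

For (b), embed $X$ by $V_N$, so that $h(y)=Nh_L(y)+O(1)$. If $\ell\in V_N$ vanishes to order $a$ at $x_v$, then on the
$\lambda$-solutions
$$|\ell(y)|_v/|y|_v\ll\delta_v(x_v,y)^a\ll\exp\Big(-\frac{\lambda}{N}\cdot\frac{aR_v}{\nu_v}\,h(y)\Big).$$
Apply Theorem \ref{thm:linear} to $W$, with all weights multiplied by $\lambda/N$.
\epf

\noindent
{\em Proof of Theorem \ref{thm:main}:}
By Lemma \ref{lem:sections}(a) there is an $N$ with $\mu(V_N)>N$, and by Lemma \ref{lem:sub} there is a nonzero
$W\subseteq V_N$ with $\mumin(W)>N$. By Lemma \ref{lem:sections}(b) we may take for $Z$ the base locus of $W$ together
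with finitely many points.

If $\alpha_{x_v}(\{y_i\},L)<1/R_v$ for all $v$, then $d_v(x_v,y_i)^{1/R_v}H_L(y_i)\to0$ for all $v$, and so $y_i\in Z$
for large $i$. This proves (a). A point as in (b) must have $H_L(y)<1$, so (b) follows from Northcott's theorem.
\epf

\section{Roth theorems}\label{sec:roth}

We now pass from $\beta$ to $\ep$, along the lines of \cite[\S6]{MR}. The restriction of a nef class is nef, so
$\ep_x(L|_Y)\geq\ep_x(L)$ for every subvariety $Y$ through $x$. If $X$ is irreducible of dimension $n$, then
\begin{equation}\label{eqn:beta-ep}
\beta_x(L)\geq\tfrac{n}{n+1}\,\ep_x(L),
\end{equation}
an estimate which \cite{MR} credits also to Salberger. To prove it we may work on one component of $X_{\kbar}$.
For $0\leq\gamma\leq\ep=\ep_x(L)$ the class $\pi^*L-\gamma E$ is nef, so its volume is its top self-intersection.
In this range the integrand defining $\beta_x(L)$ thus has the form $1-c\gamma^n$. It is nonnegative at $\gamma=\ep$,
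and hence is at least $1-(\gamma/\ep)^n$. Integrating over $[0,\ep]$ gives \eqref{eqn:beta-ep}.

\begin{theorem}[Schmidt type]\label{thm:schmidt}
Let $X$ be irreducible of dimension $n$, and $x\in X(\kbar)$. Then at least one of the following holds:
\begin{enumerate}
\item $\alpha_x(L)\geq\beta_x(L)\geq\frac{n}{n+1}\ep_x(L)$;
\item $\alpha_x(L)=\alpha_x(L|_Y)$ for a geometrically irreducible proper subvariety $Y$ through $x$.
\end{enumerate}
\end{theorem}

\bpf
If (a) fails, choose $R>0$ with $\alpha_x(L)<1/R<\beta_x(L)$. By Theorem \ref{thm:main} there is a proper closed $Z$
which contains all but finitely many terms of each sequence with $\alpha_x(\{y_i\},L)<1/R$. Such a sequence has a
subsequence in one of the finitely many components of the closure of $Z(k)$. That component contains $x$, and is
geometrically irreducible since its $k$-points are dense. Passing to a subsequence does not increase $\alpha_x$, so one
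of these components satisfies (b).
\epf

Let $\kappa(x)$ denote the field of definition of $x$.

\begin{theorem}[Roth type]\label{thm:roth}
For every variety $X$ and every $x\in X(\kbar)$ we have $\alpha_x(L)\geq\frac12\ep_x(L)$. Equality holds if and only if
$k\neq\kappa(x)\subset k_v$ and there is a $k$-rational curve $C\subseteq X$, unibranch at $x$, with
$\ep_x(L|_C)=\ep_x(L)$. In that case $\alpha_x(L)=\alpha_x(L|_C)$.
\end{theorem}

\bpf
We may assume that $\alpha_x(L)<\infty$. Among the irreducible subvarieties $Y$ through $x$ with
$\alpha_x(L|_Y)=\alpha_x(L)$, which include some component of $X$, choose one of least dimension $m\geq1$.
Theorem \ref{thm:schmidt} gives
$$\alpha_x(L)=\alpha_x(L|_Y)\geq\tfrac{m}{m+1}\ep_x(L|_Y)\geq\tfrac12\ep_x(L).$$
If equality holds, then $Y$ is a curve $C$ with $\alpha_x(L|_C)=\frac12\ep_x(L|_C)=\frac12\ep_x(L)$. Conversely such a
curve forces equality, because $\alpha_x(L)\leq\alpha_x(L|_C)$.

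It remains to decide when $\alpha_x(L|_C)=\frac12\ep_x(L|_C)$ on an irreducible curve $C$ with infinitely many
$k$-points. Let $d=\deg L|_C$, let $\varphi\colon C'\to C$ be the normalization, and for $p\in\varphi^{-1}(x)$ let $m_p$
be the multiplicity of the corresponding branch. A sequence converging to $x$ has a subsequence whose lift converges
to some $p$, and $d_v(x,\varphi(\cdot))$ is comparable to $d_v(p,\cdot)^{m_p}$ near $p$. Hence
$$\alpha_x(L|_C)=\min_p\frac{\alpha_p(\varphi^*L)}{m_p},\qquad\text{while}\qquad
\ep_x(L|_C)=\frac{d}{\sum_pm_p}.$$
We have shown that $\alpha_p(\varphi^*L)\geq d/2$. So equality means that there is a single branch $p$ and that
$\alpha_p(\varphi^*L)=d/2$. With a single branch, $\kappa(p)=\kappa(x)$.

We finish with classical facts about smooth curves, which are used only here. If $\kappa(p)\not\subset k_v$, then $p$ is
not a limit of $k$-points. On an abelian variety the approximation constant of an algebraic point with respect to an
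ample bundle is infinite \cite[p.~98]{Se}. Embedding $C'$ in its Jacobian, we get $\alpha_p=\infty$ if $C'$ has positive
genus. Otherwise $C'\cong\PP^1_k$. Then $\alpha_p(\varphi^*L)\geq d$ for $p\in\PP^1(k)$ by Liouville's inequality, and
$\alpha_p(\varphi^*L)\leq d/2$ for $p\in\PP^1(k_v)\setminus\PP^1(k)$ by Dirichlet's theorem \cite{CV}.
Thus $\alpha_p(\varphi^*L)=d/2$ exactly when $C$ is $k$-rational and $k\neq\kappa(p)\subset k_v$.
\epf

The version for several places is obtained just as quickly.

\begin{corollary}\label{cor:simul}
Let $X$ be any variety, $x_v\in X(\kbar)$ for $v\in S$, and $\delta>0$. Then only finitely many $y\in X(k)$ satisfy
$\prod_{v\in S}d_v(x_v,y)^{\ep_{x_v}(L)}<H_L(y)^{-(2+\delta)}$.
\end{corollary}

\bpf
Otherwise choose an infinite sequence $\{y_i\}$ of solutions whose Zariski closure $Y$ is minimal. Then $Y$ is
irreducible of positive dimension, and every subsequence is dense in $Y$. We may assume that
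$-\log d_v(x_v,y_i)/h_L(y_i)\to r_v\in[0,\infty]$ for each $v$, so that $\sum_v\ep_{x_v}(L)r_v>2$.
Discard the places with $r_v=0$. For the others $x_v\in Y(\kbar)$, and we may choose $0<R_v<r_v$ with
$\sum_v\ep_{x_v}(L)R_v>2$. By \eqref{eqn:beta-ep} we have $\sum_v\beta_{x_v}(L|_Y)R_v>1$. Since $y_i$ is a $1$-solution for
all large $i$, this contradicts Theorem \ref{thm:main} on $Y$.
\epf

\section{More about the exceptional set}\label{sec:more}

The introduction of \cite{MR} gives an alternate statement of Theorem \ref{thm:schmidt}: outside a single proper closed
subset, the inequality
$$d_v(x,y)<H_L(y)^{-\left(\frac{n+1}{n\,\ep_x(L)}+\delta\right)}$$
has finitely many solutions for each $\delta>0$. When \eqref{eqn:beta-ep} is strict this follows from Theorem
\ref{thm:main}. When it is an equality, that theorem gives a subset which may depend on $\delta$. The next result,
applied to one place with $R_v=\frac{n+1}{n\,\ep_x(L)}$, removes the dependence. We keep the notation and the
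reductions of \S\ref{sec:beta}, and put $n=\dim X$.

\begin{proposition}\label{prop:uniform}
If $\sum_{v\in S}\beta_{x_v}(L)R_v\geq1$, then there is a proper closed $Z\subset X$ such that, for every $\lambda>1$,
only finitely many $\lambda$-solutions lie outside $Z$.
\end{proposition}

\bpf
If a nonzero subspace of some $V_N$, $N\geq 1$, has slope at least $N$, then Lemmas \ref{lem:sub} and
\ref{lem:sections}(b) give the result. So assume that $\deg W\leq N\dim W$ for all $N$ and all $W\subseteq V_N$.

Choose $0\neq s_0\in V_1$ and a transcendence basis $t_1,\ldots,t_n$ of $k(X)$. The ring $A=\bigoplus_NV_N$ is finitely
generated, with fraction field $k(X)(s_0)$. Extend the derivations $\partial/\partial t_i$ to this field so that they
kill $s_0$. For a suitable $b$ and $0\neq g\in V_b$, the operators $\partial_0=g$ and
$\partial_i=g\,\partial/\partial t_i$ preserve $A$ and raise degrees by $b$. By the Leibniz rule each of them lowers the
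order of vanishing at any point by at most one. Let $X\setminus Z$ be a dense smooth open set on which $gs_0$ does not
vanish and the $t_i$ are \'etale coordinates.

Given $\lambda>1$, choose $\theta,\gamma\in(0,1)$ with $\lambda(\theta-\gamma\sum_vR_v)>1+b\gamma$.
Let $W_N\subseteq V_N$ maximize $\deg W-\theta N\dim W$. By our assumption and Lemma \ref{lem:sections}(a),
$$(1-\theta)N\dim W_N\geq\deg V_N-\theta N\dim V_N\geq(1-\theta-o(1))N\dim V_N.$$
Thus $W_N$ has codimension $o(N^n)$, and by maximality $\mumin(W_N)\geq\theta N$. As $L$ is very ample, vanishing to
order greater than $\gamma N$ at a smooth point imposes at least $(\gamma N)^n/n!$ conditions on $V_N$.
So we may fix $N$ such that at each $y\in X(k)\setminus Z$ some member of $W_N$ has order at most $\gamma N$.

It follows that each such $y$ is outside the base locus of $\partial(W_N)$, for one of the finitely many composites
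$\partial$ of $\lfloor\gamma N\rfloor$ operators from $\partial_0,\ldots,\partial_n$. The space $\partial(W_N)$ lies in
$V_{N'}$ with $N'\leq(1+b\gamma)N$. It is an image of $W_N$ under a map which lowers orders by at most $\gamma N$, so
if it is nonzero then $\mumin(\partial(W_N))\geq(\theta-\gamma\sum_vR_v)N>N'/\lambda$.
Lemma \ref{lem:sections}(b), applied to each of these spaces, completes the proof.
\epf

\begin{thebibliography}{MMM}

\bibitem[Bo]{Bo} E.~Bombieri, {\em The Mordell conjecture revisited}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 17} (1990),
615--640.

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, {\em Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[CV]{CV} K.-K.~Choi and J.~D.~Vaaler, {\em Diophantine approximation in projective space}, in Number Theory
(Ottawa, 1996), CRM Proc. Lecture Notes {\bf 19}, Amer. Math. Soc., 1999, 55--65.

\bibitem[EF]{EF} J.-H.~Evertse and R.~G.~Ferretti, {\em A generalization of the Subspace Theorem with polynomials of
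higher degree}, in Diophantine Approximation, Dev. Math. {\bf 16}, Springer, 2008, 175--198.

\bibitem[F1]{F1} G.~Faltings, {\em Diophantine approximation on abelian varieties}, Ann. of Math. {\bf 133} (1991),
549--576.

\bibitem[F2]{F2} G.~Faltings, {\em Mumford-Stabilit\"at in der algebraischen Geometrie}, Proceedings of the ICM
(Z\"urich, 1994), Birkh\"auser, 1995, 648--655.

\bibitem[FW]{FW} G.~Faltings and G.~W\"ustholz, {\em Diophantine approximations on projective spaces}, Invent. Math.
{\bf 116} (1994), 109--138.

\bibitem[Ge]{Ge} A.~O.~Gelfond, {\em Transcendental and Algebraic Numbers}, Dover, 1960.

\bibitem[GLR]{GLR} S.~Goel, R.~Lunia, and A.~Ray, {\em Diophantine approximation and the subspace theorem},
arXiv:2502.00731.

\bibitem[HL]{HL} G.~Heier and A.~Levin, {\em A generalized Schmidt subspace theorem for closed subschemes},
arXiv:1712.02456.

\bibitem[Ke]{Ke} G.~Kempf, {\em Instability in invariant theory}, Ann. of Math. {\bf 108} (1978), 299--316.

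\bibitem[La]{PAG} R.~Lazarsfeld, {\em Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[MR]{MR} D.~McKinnon and M.~Roth, {\em Seshadri constants, Diophantine approximation, and Roth's theorem for
arbitrary varieties}, Invent. Math. {\bf 200} (2015), 513--583; arXiv:1306.2976.

\bibitem[RaR]{RaR} S.~Ramanan and A.~Ramanathan, {\em Some remarks on the instability flag}, T\^ohoku Math. J. {\bf 36}
(1984), 269--291.

\bibitem[RoR]{RoR} A.~Robinson and P.~Roquette, {\em On the finiteness theorem of Siegel and Mahler concerning
diophantine equations}, J. Number Theory {\bf 7} (1975), 121--176.

\bibitem[Ro]{Ro} K.~F.~Roth, {\em Rational approximations to algebraic numbers}, Mathematika {\bf 2} (1955), 1--20.

\bibitem[RV]{RV} M.~Ru and P.~Vojta, {\em Schmidt's subspace theorem with moving targets}, Invent. Math. {\bf 127}
(1997), 51--65.

\bibitem[RW]{RW} M.~Ru and J.~T.-Y.~Wang, {\em A subspace theorem for subvarieties}, Algebra Number Theory {\bf 11}
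(2017), 2323--2337.

\bibitem[Se]{Se} J.-P.~Serre, {\em Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem[To]{To} B.~Totaro, {\em Tensor products in $p$-adic Hodge theory}, Duke Math. J. {\bf 83} (1996), 79--104.

\bibitem[Vi]{Vi} C.~Viola, {\em On Dyson's lemma}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 12} (1985), 105--135.

\end{thebibliography}

\end{document}
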